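\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\newtheorem*{main}{Main Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\renewcommand\thesubsection{\thesection.\Alph{subsection}}

\def\CM{{\mathbb C}} \def\ZM{{\mathbb Z}}
\def\SG{{\mathfrak S}} \def\IG{{\mathfrak I}}
\def\rG{{\mathfrak r}} \def\mG{{\mathfrak m}}
\def\Hb{{\mathbf H}} \def\ab{{\mathbf a}} \def\euler{{\mathbf{eu}}}
\def\ZC{{\mathcal Z}} \def\EC{{\mathcal E}} \def\DC{{\mathcal D}}
\def\unb{{\mathbf 1}} \def\mub{{\boldsymbol\mu}}
\def\e{\varepsilon} \def\z{\zeta} \def\a{\alpha}
\def\finl{~$\blacksquare$}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Gau}{Gau}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\diag}{diag}

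\begin{document}

\title[Two identities for dihedral Calogero-Moser spaces]
{Two identities for the Calogero-Moser space\\ of a dihedral group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Bonnaf\'e and Rouquier~\cite{BR1,BR2} conjecture that the Kazhdan-Lusztig
cells, cellular characters and families of a finite Coxeter group $W$ can be
recovered from its Calogero-Moser space $\ZC$. Bonnaf\'e~\cite{Bo1} studied
these conjectures for dihedral groups. This paper gives a shorter proof of his
answer, which we collect in one statement.

\begin{main}[Bonnaf\'e]
Let $W$ be dihedral of order $2d$, with $d\ge 3$.
\begin{itemize}
\item[(a)] For every complex parameter, the Calogero-Moser cellular characters
and families are those of Table~\ref{table}. For real parameters, they are the
Kazhdan-Lusztig ones.
\item[(b)] If $d$ is odd, the Galois group $G$ attached to $\ZC$ is the
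symmetric group $\SG_W$. For real parameters and suitable prime ideals, the
Calogero-Moser left, right and two-sided cells are then the Kazhdan-Lusztig ones.
\item[(c)] If $d$ is odd, then
$\ZC^{\mub_d}\simeq\{(a,u,v,e)\in\CM^4\mid (e-da)(e+da)e^{d-2}=uv\}$.
\end{itemize}
\end{main}

The families were first found by Bellamy~\cite{Be}. Our proof rests on two
identities, each proved in a few lines.
\begin{itemize}
\item \emph{The product of the two Gaudin elements is a scalar}
(Lemma~\ref{lem:gaudin}). This gives~(a) for all parameters at once. It
replaces the case-by-case work in~\cite{Bo1}: closed forms for sums over roots
of unity, matrices in each representation, intertwiners and irreducibility
tests. The identity is a classical analogue of Dunkl's formula for his
Laplacian~\cite{Du}. For equal parameters and at one particular vector, it is
implicit in the work of Bonnaf\'e and Germoni~\cite{BG}.

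\item \emph{For equal parameters, the minimal polynomial of the Euler element
specializes to a polynomial with four terms} (Corollary~\ref{coro:four}).
Both $G$ and $\ZC^{\mub_d}$ can be read from it. In~\cite{Bo1}, the computation
of $G$ needs the families, the sizes of the cells and a theorem on primitive
permutation groups, and that of $\ZC^{\mub_d}$ needs a presentation of
$\CM[\ZC]$ obtained through~\cite{BT}. Our computations of $G$ and
$\ZC^{\mub_d}$ use none of these. The matrix from which we start is a Gaudin
operator of~\cite[Chapter~13]{BR2}, and the point is that its off-diagonal part
has rank~$2$.
\end{itemize}
The deductions of the families from the cellular characters, and of the cells
from $G$, are those of~\cite{Bo1}. We also reprove the presentation of
$\CM[V\times V^*]^W$ given there, by a shortened form of the original argument.
So all five general results announced in~\cite{Bo1} are covered. We do not
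revisit its cuspidal families or its computer calculations for $d\in\{3,4,6\}$.

Two later papers treat equal parameters. In~\cite{BG} the cells are found, for
even $d$ as well, by diagonalizing Gaudin operators along a path.
In~\cite{Bo2} the equations of $\ZC$ are computed inside the Cherednik algebra.
We need neither calculation.

As a by-product, we determine $G$ for even $d$ (Theorem~\ref{theo:even}). The
answer was guessed in~\cite[\S6]{Bo1}, and we know of earlier proofs only for
$d=4$ and $d=6$.

\bigskip

\noindent{\bf Notation.---} Let $V=\CM^2$, with basis $(x,y)$ and dual basis
$(X,Y)$. Let $\z$ be a primitive $d$-th root of unity. We always assume
$d\ge3$ (for $d\le2$, the group is a product of groups of rank one). Sums over
$i$ or $j$ with no stated range run over $\ZM/d\ZM$, and $T$ is an
indeterminate.

\section{The dihedral group}

\subsection{Elements}
The group $W$ consists of the $d$ reflections and the $d$ rotations
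$$s_i=\begin{pmatrix}0&\z^i\\ \z^{-i}&0\end{pmatrix},\qquad
\rho^i=\begin{pmatrix}\z^i&0\\0&\z^{-i}\end{pmatrix}.$$
We have $s_is_j=\rho^{i-j}$. The Coxeter generators are $s=s_0$ and $t=s_1$,
and $w_0$ is the longest element. A \emph{parameter} $c$ is a complex class
function on the reflections. Put $c_i=c(s_i)$, $a=c_0$ and $b=c_1$. Then
$c_{i+2}=c_i$, so $a=b$ for odd $d$.

\subsection{Characters}
The linear characters are $\unb$, $\e=\det$ and, for even $d$, the characters
$\e_s$ and $\e_t=\e\e_s$, where $\e_s(s)=-1$ and $\e_s(t)=1$. The other
irreducible characters have degree $2$ and vanish on reflections. They form a
non-empty set $\DC$, whose sum we call $\Sigma$.

The central element $z_c=\sum_i c_is_i$ of $\CM W$ acts on a module $E_\chi$
affording $\chi\in\Irr(W)$ by the scalar
$$\omega_\chi=\begin{cases}
\frac d2\bigl(a\chi(s)+b\chi(t)\bigr)&\text{if $\chi$ is linear,}\\
0&\text{if $\chi\in\DC$.}\end{cases}$$

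\section{Invariants}\label{sec:inv}

From this section, only Lemma~\ref{lem:zbar} is used later, and only for~(c).
Let $Z_0=\CM[V\times V^*]^W$. It contains
$$q=xy,\quad Q=XY,\quad \euler_0=xX+yY,\quad
\ab_i=x^{d-i}Y^i+y^{d-i}X^i\quad(0\le i\le d).$$
Put $r=\ab_0$, $R=\ab_d$ and $P_\bullet=\CM[q,r,Q,R]$. By Chevalley's theorem,
$\CM[V\times V^*]$ is free over $P_\bullet$, and hence so is its graded direct
summand $Z_0$. Let $\bar e$ and $\bar a_i$ be the images of $\euler_0$ and
$\ab_i$ in $\bar Z=Z_0/\langle q,r,Q,R\rangle$.

\begin{lem}\label{lem:zbar}
The elements $1,\bar e,\dots,\bar e^{\,d},\bar a_1,\dots,\bar a_{d-1}$ form a
basis of $\bar Z$, and $\bar e^{\,d}=-\bar a_1\bar a_{d-1}$.
\end{lem}

\begin{proof}
The algebra $\bar Z$ consists of the invariants in
$\CM[x,y]/\langle q,r\rangle\otimes\CM[X,Y]/\langle Q,R\rangle$. The first
factor has basis $1$, $x^i$, $y^i$ ($0<i<d$), $x^d=-y^d$, and similarly for the
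second. The products of basis elements fixed by $\rho$ are $1$, $x^dX^d$,
$x^d$, $X^d$ and the members of the pairs $\{x^iX^i,y^iY^i\}$ and
$\{x^{d-i}Y^i,y^{d-i}X^i\}$, for $0<i<d$. The reflection $s$ fixes the first
two, negates the next two, and swaps the members of each pair. The sums of the
pairs are $\bar e^{\,i}$ and $\bar a_i$. Finally,
$\bar e^{\,d}=2x^dX^d=-\bar a_1\bar a_{d-1}$.
\end{proof}

We regard $p_k=(xX)^k+(yY)^k$ as a polynomial in $\euler_0$ and $qQ$, through
$p_0=2$, $p_1=\euler_0$ and $p_{k+1}=\euler_0\,p_k-qQ\,p_{k-1}$.

\begin{theo}[Bonnaf\'e]
The algebra $Z_0$ is presented by the generators
$q,Q,\euler_0,\ab_0,\dots,\ab_d$ and the following relations, where
$1\le i\le j\le d-1$:
\begin{align*}
\euler_0\,\ab_i&=q\,\ab_{i+1}+Q\,\ab_{i-1},\\
\ab_i\ab_j&=q^{d-j}Q^ip_{j-i}+\begin{cases}
r\,\ab_{i+j}-q^{d-i-j}p_{i+j}&\text{if $i+j\le d$,}\\
R\,\ab_{i+j-d}-Q^{i+j-d}p_{2d-i-j}&\text{if $i+j>d$.}\end{cases}
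\end{align*}
The numbers of generators and of relations are minimal. The elements
$1,\euler_0,\dots,\euler_0^d$, $\ab_1,\dots,\ab_{d-1}$ form a
$P_\bullet$-basis of $Z_0$.
\end{theo}

\begin{proof}
The last claim follows from freeness, Lemma~\ref{lem:zbar} and the graded
Nakayama lemma. Expanding both sides shows that the relations hold, so the
algebra $\tilde Z$ which they define maps to $Z_0$. Modulo $q,r,Q,R$ they read
$\euler_0\ab_i=0$ and $\ab_i\ab_j=-\delta_{i+j,d}\,\euler_0^d$, and these force
$\euler_0^{d+1}=0$. By Nakayama again, the same $2d$ monomials span $\tilde Z$
over $P_\bullet$. Hence $\tilde Z\simeq Z_0$.

Let $\mG$ be the ideal generated by the $d+4$ variables in the polynomial ring.
The relations lie in $\mG^2$. They are linearly independent modulo $\mG^3$,
because their quadratic parts reduce modulo $q,r,Q,R$ to the distinct monomials
$\euler_0\ab_i$ and $\ab_i\ab_j$. These two facts give the two minimality
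claims.
\end{proof}

\section{Cherednik algebras}

\subsection{Definition}
Let $A$ and $B$ be indeterminates, with $A=B$ if $d$ is odd. Put $C_i=A$ for
even $i$ and $C_i=B$ for odd $i$. The generic rational Cherednik algebra $\Hb$
at $t=0$ is the quotient of
$\CM[A,B]\otimes(\mathrm T(V\oplus V^*)\rtimes W)$ by the relations
$$[x,y]=[X,Y]=0,\qquad
[u,U]=\sum_iC_i\,\langle s_i(u)-u,U\rangle\,s_i\quad(u\in V,\ U\in V^*).$$
It is bigraded, with $V$, $V^*$, $W$ and the $C_i$ in bidegrees $(1,0)$,
$(0,1)$, $(0,0)$ and $(1,1)$. Let $Z$ be its centre, let
$\ZC=\operatorname{Spec}Z$, and let $P=P_\bullet[A,B]$. We use the following
general facts (\cite{EG}; see also~\cite[Chapters~3 and~4]{BR2}).
\begin{itemize}
\item[(H1)] Multiplication
$\CM[A,B]\otimes\CM[x,y]\otimes\CM W\otimes\CM[X,Y]\to\Hb$ is bijective.
\item[(H2)] The ring $Z$ is a domain. It contains $P$, it is free of rank $2d$
over $P$, and $Z/\langle A,B\rangle=Z_0$.
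\item[(H3)] The \emph{Euler element} $\euler=xX+yY+\sum_iC_is_i$ lies in $Z$.
\end{itemize}

\subsection{The minimal polynomial of the Euler element}
Let $F\in P[T]$ be the minimal polynomial of $\euler$ over $\Frac(P)$. Let
$S\supset P$ be the commutative polynomial ring $\CM[A,B][x,y,X,Y]$. For
$w\in W$, put $\theta_w=x\,w^{-1}(X)+y\,w^{-1}(Y)\in S$, so that
$$\theta_{\rho^i}=\z^ixX+\z^{-i}yY,\qquad\theta_{s_i}=\z^ixY+\z^{-i}yX.$$
Let $N$ be the matrix of multiplication by $\sum_iC_is_i$ on the group algebra,
in the basis $W$, and let $\EC=\diag(\theta_w)+N$.

\begin{prop}\label{prop:det}
We have $F=\det(T-\EC)$. In particular $\deg F=2d$, and $\euler$ generates
$\Frac(Z)$ over $\Frac(P)$.
\end{prop}

\begin{proof}
Let $x,y$ act on $\Hb$ by left multiplication and $X,Y$ by right
multiplication. By~(H1), this makes $\Hb$ a free $S$-module with basis $W$.
Multiplication by a central element is $S$-linear, so we get a morphism of
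$P$-algebras $Z\to\Mat_{2d}(S)$. It sends $\euler$ to $\EC$, because
$$\euler\cdot w=x\cdot w\cdot w^{-1}(X)+y\cdot w\cdot w^{-1}(Y)+\sum_iC_is_iw.$$
Thus $F(\EC)=0$. The matrix $\EC$ has $2d$ distinct eigenvalues, since this is
already true at $A=B=0$. As $\deg F\le2d$ by~(H2), the result follows.
\end{proof}

\begin{coro}\label{coro:four}
Modulo the ideal $\langle A-B,q\rangle$ of $P$,
$$F\equiv T^{2d}-d^2A^2\,T^{2d-2}-rR\,T^d+r^2Q^d.$$
\end{coro}

\begin{proof}
Expansion in the principal minors of $N$ gives
$$F=\sum_{I\subset W}\det(-N_I)\prod_{w\notin I}(T-\theta_w).$$
Set $B=A$. The $(w,w')$ entry of $N$ is then $A$ if $\e(w)\ne\e(w')$, and $0$
otherwise. So $N$ has rank $2$. For $I\neq\varnothing$, the minor is $-A^2$ if
$I$ consists of one rotation and one reflection, and is zero otherwise. Hence
$$F=f_+f_--A^2f_+'f_-',\qquad\text{where}\quad
f_\pm=\prod_{\e(w)=\pm1}(T-\theta_w).$$
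Now set $y=0$. Then $f_+=T^d-x^dX^d$, $f_-=T^d-x^dY^d$ and $r=x^d$, which gives
the formula in $S/\langle A-B,y\rangle$. The kernel of
$P\to S/\langle A-B,y\rangle$ is $\langle A-B,q\rangle$, because $A$, $x^d$,
$Q$, $R$ are algebraically independent.
\end{proof}

\section{Calogero-Moser cellular characters}

Let $K=\CM(X,Y)$ and $\a_i=X-\z^iY$. The \emph{Gaudin algebra} $\Gau_c$ is the
commutative $K$-subalgebra of the group algebra $KW$ generated by
$$D_x=-\sum_i\frac{c_i}{\a_i}\,s_i,\qquad D_y=\sum_i\frac{c_i\z^i}{\a_i}\,s_i.$$
As in~\cite{Bo1}, we use the description of~\cite[Theorem~13.4.2]{BR2}: the
\emph{cellular characters} are the sums $\sum_\chi[K\otimes E_\chi:L]\,\chi$,
where $L$ is a simple $\Gau_c$-module.

Let $\bar K$ be an algebraic closure of $K$. The \emph{weights} of $\chi$ are
the joint eigenvalues of $(D_x,D_y)$ on $\bar K\otimes E_\chi$, counted with
multiplicity. In characteristic zero, $\bar K\otimes_KL$ is a sum of distinct
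one-dimensional modules, and non-isomorphic $L$ share none of them. So the
cellular characters are obtained by choosing a weight and summing the $\chi$
in which it occurs, with multiplicity.

\subsection{A quadratic identity}

\begin{lem}\label{lem:gaudin}
We have $XD_x+YD_y=-z_c$ and $D_xD_y=-\kappa$, where
$\kappa=\sum_ic_i^2\z^i/\a_i^2\in K$.
\end{lem}

\begin{proof}
The first equality is immediate. Since $s_is_j=\rho^{i-j}$, the coefficient of
$1$ in $D_xD_y$ is $-\kappa$. For $k\not\equiv0 \bmod d$, the coefficient of
$\rho^k$ is
$$-\sum_j\frac{c_{j+k}c_j\,\z^j}{\a_{j+k}\a_j}
=\frac1{(1-\z^k)Y}\sum_jc_{j+k}c_j\Bigl(\frac1{\a_{j+k}}-\frac1{\a_j}\Bigr).$$
In the last sum, $1/\a_j$ has total coefficient $c_j(c_{j-k}-c_{j+k})=0$.
\end{proof}

\subsection{Conclusion}

\begin{theo}\label{theo:cellular}
The cellular characters are those listed in Table~\ref{table}.
\end{theo}

\begin{proof}
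If $c=0$, the only weight is $(0,0)$ and we get the regular character. Let
$c\ne0$. Then $\kappa$ has a double pole, so $\kappa\ne0$. By
Lemma~\ref{lem:gaudin}, each weight $(\xi,\xi')$ of $\chi$ satisfies
$$X\xi+Y\xi'=-\omega_\chi,\qquad\xi\xi'=-\kappa.$$
When $\omega_\chi=0$, this system has exactly two solutions $\nu$ and $-\nu$,
which do not depend on $\chi$. Therefore:
\begin{itemize}
\item[(1)] Each $\chi\in\DC$ has the weights $\nu$ and $-\nu$ once each, since
$\chi(D_x)=\chi(D_y)=0$.
\item[(2)] The weight of a linear character $\lambda$ is $\pm\nu$ if and only
if $\omega_\lambda=0$.
\item[(3)] Two linear characters have the same weight if and only if they give
the same pair $(a\lambda(s),b\lambda(t))$, since the $1/\a_i$ are linearly
independent over $\CM$.
\end{itemize}
Suppose that $d$ is odd or that $a^2\ne b^2$. No linear character has
$\omega_\lambda=0$, so the cellular characters are $\Sigma$ and the sums of the
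classes described in~(3).

Otherwise $d$ is even and $a=\pm b$. Exactly two linear characters, $\lambda$
and $\lambda\e$, vanish on $z_c$, and the classes in~(3) are singletons. We get
$\lambda+\Sigma$, $\lambda\e+\Sigma$ and the two remaining linear characters.
\end{proof}

\begin{table}[ht]
\renewcommand\arraystretch{1.3}
\centering\small
\begin{tabular}{|c|c|c|c|}
\hline
$d$&Parameters&Cellular characters&Families\\ \hline\hline
any&$a=b=0$&$\sum_\chi\chi(1)\chi$&$\Irr(W)$\\ \hline
odd&$a=b\ne0$&$\unb,\ \e,\ \Sigma$&$\{\unb\},\{\e\},\DC$\\ \hline
even&$a\ne0=b$&$\unb+\e_t,\ \e+\e_s,\ \Sigma$&
$\{\unb,\e_t\},\{\e,\e_s\},\DC$\\ \hline
even&$a=0\ne b$&$\unb+\e_s,\ \e+\e_t,\ \Sigma$&
$\{\unb,\e_s\},\{\e,\e_t\},\DC$\\ \hline
even&$ab(a^2-b^2)\ne0$&$\unb,\ \e,\ \e_s,\ \e_t,\ \Sigma$&
$\{\unb\},\{\e\},\{\e_s\},\{\e_t\},\DC$\\ \hline
even&$a=b\ne0$&$\unb,\ \e,\ \e_s+\Sigma,\ \e_t+\Sigma$&
$\{\unb\},\{\e\},\{\e_s,\e_t\}\cup\DC$\\ \hline
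even&$a=-b\ne0$&$\e_s,\ \e_t,\ \unb+\Sigma,\ \e+\Sigma$&
$\{\e_s\},\{\e_t\},\{\unb,\e\}\cup\DC$\\ \hline
\end{tabular}
\medskip
\caption{Cellular characters and families}\label{table}
\end{table}

\section{Calogero-Moser families}

Two characters $\chi$, $\chi'$ lie in the same \emph{family} if $Z$ acts by the
same character on Gordon's simple modules $\mathcal L_c(\chi)$ and
$\mathcal L_c(\chi')$~\cite{Go}. We use two general facts: $\euler$ acts on
$\mathcal L_c(\chi)$ by $\omega_\chi$, and the constituents of a cellular
character lie in a single family~\cite[Propositions~7.3.2 and~11.4.2]{BR2}.

\begin{theo}[Bellamy]\label{theo:families}
The families are the fibres of $\chi\mapsto\omega_\chi$. They are listed in
Table~\ref{table}.
\end{theo}

\begin{proof}
By the formula for $\omega_\chi$, the sets in the last column are the fibres.
By the first fact, each of them is a union of families. Within each set, any two
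characters are linked by a chain of at most two cellular characters of the same
row. By the second fact, each set is a single family.
\end{proof}

For real $a$ and $b$, Table~\ref{table} is also the known list of
Kazhdan-Lusztig cellular characters and families (see~\cite{Lu}
and~\cite[Chapter~21]{Bo3}). This proves part~(a) of the Main Theorem.

\section{Calogero-Moser cells}

Let $M$ be a Galois closure of $\Frac(Z)/\Frac(P)$ and let
$G=\Gal(M/\Frac(P))$. In~\cite[\S2.4]{BR1}, the set $G/\Gal(M/\Frac(Z))$ is
identified with $W$, so that $G\subset\SG_W$. By Proposition~\ref{prop:det},
this permutation group is the Galois group of $F$ acting on its roots.

\subsection{The Galois group for odd $d$}
We need two textbook facts.
\begin{itemize}
\item[(G1)] Let $P\to k$ be a morphism to a field. If the image of $F$ is
separable, its Galois group over $k$ embeds in $G$
(apply~\cite[Chapter~VII, \S2]{La} after localizing at the kernel).
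\item[(G2)] Let $h\in\CM[T]$ be non-constant. The Galois group of $h(T)+v$ over
the rational function field $\CM(v)$ is the monodromy group of $h:\CM\to\CM$.
It is transitive. It is generated by one permutation for each critical value,
whose cycle lengths are the multiplicities in the fibre over that value.
\end{itemize}
The next lemma adapts the classical argument for Morse
polynomials~\cite[\S4.4]{Se}. See~\cite{Co} for general results of this kind.

\begin{lem}\label{lem:monodromy}
Let $n$ and $m$ be coprime, with $n<m<2n$. For small $\eta\in\CM^\times$, the
monodromy group of $h=T^{2n}-\eta T^m-2T^n$ is $\SG_{2n}$. The permutation
attached to the critical value $0$ is an $n$-cycle, and the other generators
are transpositions.
\end{lem}

\begin{proof}
We have $h'=T^{n-1}(2nT^n-m\eta T^{m-n}-2n)$. So, apart from $0$, there are $n$
simple critical points $\xi+O(\eta)$, one for each $\xi$ with $\xi^n=1$. Since
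$h=(T^n-1)^2-1-\eta T^m$, the values of $h$ at these points are
$-1-\eta\xi^m+O(\eta^2)$. They are non-zero, and they are distinct because
$\gcd(m,n)=1$. So the generators are an $n$-cycle $\sigma$ and $n$
transpositions.

By transitivity, one of the transpositions exchanges a point of the support of
$\sigma$ with a point $j$ outside it. Its conjugates under the powers of
$\sigma$ generate the symmetric group on $\operatorname{supp}(\sigma)\cup\{j\}$,
which contains $\sigma$. Thus the monodromy group is generated by
transpositions. Being transitive, it is $\SG_{2n}$.
\end{proof}

\begin{theo}\label{theo:odd}
If $d$ is odd, then $G=\SG_W$.
\end{theo}

\begin{proof}
Define $P\to\CM(v)$ by
$$A\mapsto\sqrt\eta/d,\quad q\mapsto0,\quad Q\mapsto v,\quad
r\mapsto v^{(1-d)/2},\quad R\mapsto2v^{(d-1)/2}.$$
By Corollary~\ref{coro:four}, the image of $F$ is
$T^{2d}-\eta T^{2d-2}-2T^d+v$. As $d$ is odd, Lemma~\ref{lem:monodromy} applies
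with $(n,m)=(d,2d-2)$. By~(G1), $\SG_{2d}$ embeds in $G$.
\end{proof}

\subsection{Cells}
In the integral closure of $P$ in $M$, choose prime ideals
$\rG^{\rm left}\subset\bar\rG$ lying over $\langle A-a,B-b,q,r\rangle$ and
$\langle A-a,B-b,q,r,Q,R\rangle$ respectively. The \emph{left} and
\emph{two-sided cells} are the orbits on $W$ of their inertia groups.
\emph{Right cells} are defined by exchanging $(q,r)$ and $(Q,R)$. The following
properties hold for all reflection groups~\cite[Chapters~10 and~11]{BR2}.
\begin{itemize}
\item[(C1)] Two-sided cells are unions of left cells, and they correspond
bijectively to the families.
\item[(C2)] Each left cell $C$ carries a cellular character $[C]$ of degree
$|C|$, whose constituents lie in the family of the two-sided cell containing
$C$. The sum of all the $[C]$ is the regular character.
\item[(C3)] Applying $g\in G$ to the prime ideals replaces each cell by its
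image under $g$, and preserves the attached character or family.
\end{itemize}

\begin{coro}\label{coro:cells}
Let $d$ be odd and $c$ be real. For a suitable choice of
$\rG^{\rm left}\subset\bar\rG$, the left and two-sided cells, with their
characters and families, are the Kazhdan-Lusztig ones. For a suitable prime
ideal, so are the right cells.
\end{coro}

\begin{proof}
For $c=0$, both theories have the single left cell $W$. Let $c\ne0$. The
regular character is $\unb+\e+2\Sigma$. By (C1), (C2) and Table~\ref{table},
there are four left cells, with characters $\unb,\e,\Sigma,\Sigma$ and sizes
$1,1,d-1,d-1$. The two-sided cells are the two singletons and the union of the
other two left cells. The Kazhdan-Lusztig cells have this same
description~\cite[Chapter~21]{Bo3}. So some permutation of $W$ carries the
first system of cells to the second, respecting characters and families. It
lies in $G$ by Theorem~\ref{theo:odd}, and we apply~(C3).

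For right cells, consider the automorphism $(x,y,X,Y)\mapsto(Y,X,-y,-x)$ of
$\Hb$ which fixes $A$ and each element of $W$. It exchanges $(q,r)$ and $(Q,R)$
up to signs, so its restriction to $Z$ extends to $M$ and takes
$\rG^{\rm left}$ to a prime ideal defining right cells. Hence the right cells
have the same sizes as the left cells. This also holds for Kazhdan-Lusztig
cells, and we conclude as before.
\end{proof}

This is~\cite[Conjectures~L and~LR]{BR2} for odd $d$, and it completes
part~(b).

\subsection{The Galois group for even $d$}
This subsection is not needed for the Main Theorem.

\begin{theo}\label{theo:even}
If $d=2n$ is even, then $G$ is a Weyl group of type $D_d$. It consists of the
even permutations of $W$ which commute with multiplication by $w_0=-1$.
\end{theo}

\begin{proof}
\emph{Upper bound.} Let $J$ be the matrix of $w\mapsto\e(w)\,w_0w$. It is
symmetric, has determinant $1$, and anticommutes with the symmetric matrix
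$\EC$. So $F$ is even, with roots $\pm t_1,\dots,\pm t_d$, and $G$ lies in the
group $W(B_d)$ of signed permutations. Also $J\EC$ is skew-symmetric, so
$F(0)=\pi^2$, where $\pi\in S$ is its Pfaffian.

The group $W\times W$ acts on $S$ with invariant ring $P$, so each of its
elements multiplies $\pi$ by a sign. At $A=B=0$ we have
$\pi=\pm\prod_{i=0}^{n-1}\theta_{\rho^i}\theta_{s_i}$, which is a non-zero
constant times
$$\bigl((xX)^n-(-yY)^n\bigr)\bigl((xY)^n-(-yX)^n\bigr)=rQ^n-(-q)^nR.$$
So all these signs are $+1$, and $\pi\in P$. Thus $G$ fixes
$t_1\cdots t_d=\pm\pi$, that is, $G\subset W(D_d)$. Recall that $W(D_d)$
consists of the elements of $W(B_d)$ which are even permutations of the $2d$
roots.

\emph{Lower bound.} Take $h$ as in Lemma~\ref{lem:monodromy}, with $m=d-1$. The
monodromy group $\Gamma\subset W(B_d)$ of $h(T^2)$ maps onto that of $h$, which
is $\SG_d$. The critical value $0$ gives a $d$-cycle $\sigma\in\Gamma$. Any
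other critical value gives a product $\tau$ of two transpositions, whose image
in $\SG_d$ is a transposition.

Negation of the roots commutes with $\sigma$, so it agrees with $\sigma^n$ on
the support of $\sigma$. Thus $\sigma^n$ changes exactly $n$ of the $d$ signs.
Multiplying two suitable conjugates of it changes any two prescribed signs, so
$\Gamma$ contains all the even sign changes. The conjugates of $\tau$ in
$\Gamma$ generate a subgroup of $W(D_d)$ which maps onto $\SG_d$. Hence
$W(D_d)\subset\Gamma$. As $\sigma$ is odd, $\Gamma=W(B_d)$.

Now define $P\to\CM(\sqrt v)$ by $A,B\mapsto\sqrt\eta/d$, $q\mapsto0$,
$Q\mapsto1$, $r\mapsto\sqrt v$ and $R\mapsto2/\sqrt v$. By
Corollary~\ref{coro:four}, the image of $F$ is $h(T^2)+v$. Its Galois group
over $\CM(\sqrt v)$ has index at most $2$ in $\Gamma$. By~(G1), $G=W(D_d)$.

Finally, $G$ commutes with multiplication by
$w_0$~\cite[Proposition~5.5.2]{BR2}. The last claim follows by comparing
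orders.
\end{proof}

\section{Fixed points}

Give an element of bidegree $(m,n)$ the $\ZM$-degree $n-m$. This defines an
action of $\CM^\times$ on $\ZC$. The fixed locus of the group $\mub_d$ of
$d$-th roots of unity is cut out by the ideal $\IG$ of $Z$ generated by the
homogeneous elements whose $\ZM$-degree is not divisible by $d$. The next
theorem is part~(c), and it also shows that $\IG$ is prime.

\begin{theo}
If $d$ is odd, then $T\mapsto\euler$ induces an isomorphism
$$\CM[A,r,R,T]/\langle g_0\rangle\simeq Z/\IG,\qquad\text{where}\quad
g_0=T^d-d^2A^2T^{d-2}-rR.$$
\end{theo}

\begin{proof}
The elements $q$, $Q$ and $\ab_i$ ($0<i<d$) have $\ZM$-degrees $-2$, $2$ and
$2i-d$, none of which is divisible by $d$. So $Z/(\IG+\langle A,r,R\rangle)$ is
a quotient of $\bar Z/\langle\bar a_1,\dots,\bar a_{d-1}\rangle$. By
Lemma~\ref{lem:zbar}, it is spanned by $1,\bar e,\dots,\bar e^{\,d-1}$. By
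Nakayama's lemma for the total degree, $1,\euler,\dots,\euler^{d-1}$ span
$Z/\IG$ over $\CM[A,r,R]$. Hence $Z/\IG$ is a quotient of
$\CM[A,r,R,T]/\langle g\rangle$, for some $g$ which is monic of degree $d$
in~$T$.

Let $p\in\CM^3$ be a value of $(A,r,R)$ at which $g_0$ has $d$ distinct
non-zero roots. Such values form a dense open set. View $p$ as a point of
$\operatorname{Spec}P$ with $q=Q=0$. Since $\deg F=2d$, the polynomial $F$ is
the characteristic polynomial of $\euler$ on the free $P$-module $Z$. By
Corollary~\ref{coro:four},
$$F(p,T)=T^d\,g_0(p,T).$$
So each root of $g_0(p,T)$ is a simple root of $F(p,T)$, and is therefore the
value of $\euler$ at exactly one point of $\ZC$ above $p$. That point is fixed
by $\mub_d$, because $\mub_d$ fixes both $p$ and $\euler$.

Thus $g(p,T)$ vanishes at the $d$ roots of $g_0(p,T)$ for every such $p$, and
so $g=g_0$. We have also shown that the fixed locus contains a dense open subset
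of the hypersurface $g_0=0$. Since $g_0$ is irreducible, the surjection onto
$Z/\IG$ is an isomorphism.
\end{proof}

\begin{rema}
The Calogero-Moser spaces of the cyclic group of order $d$ are the surfaces
$uv=\prod_{i=1}^d(e-k_i)$ with $k_1+\dots+k_d=0$~\cite[\S2.7]{BR1}. Taking
$(k_i)=(da,-da,0,\dots,0)$ gives the case of~\cite[Conjecture~FIX]{BR2} proved
in~\cite{Bo1} for odd $d$.\finl
\end{rema}

\end{document}
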